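# Measures of maximal dimension for polynomial automorphisms of ℂ² without hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolf proved that a hyperbolic polynomial automorphism of ℂ² has a nonempty finite set of measures of maximal dimension, and asked about uniqueness. We show that for *every* polynomial automorphism of positive entropy, Hausdorff dimension attains its maximum on the ergodic measures whose entropy is at least a given positive number, and that there are finitely many maximizers. This contains Wolf's theorem. It also gives his conclusion, with no entropy constraint, on an open dense set of dissipative automorphisms. We answer the uniqueness question negatively: every positive integer is the number of measures of maximal dimension of some hyperbolic Hénon map.

## 1. Introduction

Let $g$ be a polynomial automorphism of $\mathbb C^2$ of dynamical degree $d\ge2$, so that its entropy is $\log d$. Replacing $g$ by $g^{-1}$ if necessary, assume
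$$b:=-\log|\det Dg|\ge0 .$$
We call $g$ *dissipative* if $b>0$. All invariant probability measures live on the compact set $K$ of points with bounded orbit. An ergodic measure $\nu$ has entropy $h(\nu)$ and Lyapunov exponents $\Lambda(\nu)\ge-\Lambda(\nu)-b$.

Let $\mathcal E$ be the set of ergodic measures with $\Lambda>0$, and $\mathcal M\subset\mathcal E$ the set of those with $h>0$. Write $\dim\nu$ for the Hausdorff dimension of $\nu$, and put
$$D(g)=\sup_{\mathcal M}\dim\nu,\qquad \delta=\sup_{\mathcal E}\frac h\Lambda\in(0,2],\qquad P(t)=\sup_{\mathcal E}\,(h-t\Lambda).$$
The function $P$ is convex and positive on $[0,\delta)$, and $P(\delta)=0$. As in [W], a *measure of maximal dimension* is a measure $\nu\in\mathcal M$ with $\dim\nu=D(g)$.

### Previous results

Wolf [W] proved that for hyperbolic $g$ the set of measures of maximal dimension is nonempty and finite. He asked whether it is a singleton. Barreira and Wolf [BW] proved existence for hyperbolic sets of real surface diffeomorphisms. Rams [R] showed that uniqueness can fail for real linear horseshoes. For polynomial automorphisms of $\mathbb C^2$, I know of no general existence or finiteness theorem beyond the hyperbolic case, and no example of non-uniqueness.

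Without hyperbolicity, the main difficulty is that $\Lambda$ can be discontinuous. For $C^\infty$ diffeomorphisms of real surfaces, Buzzi, Crovisier and Sarig [BCS2] showed that a loss of exponent forces a proportional loss of entropy; see also Burguet [Bu]. Buzzi [Bz] derives an existence result for measures maximizing the *unstable* dimension. He notes that the known semicontinuity does not yield a maximizer of the Hausdorff dimension, even under a lower bound on entropy. In higher dimension, Burguet, Liao and Tong [BLT] prove entropic continuity of exponents when the entropy exceeds the second-largest exterior growth rate. Our maps have real dimension four, and we assume no entropy gap.

### New results

**Theorem A.** *Let $g$ be any polynomial automorphism of $\mathbb C^2$ with $d\ge2$, and let $0<\eta\le\log d$. Then $\dim$ attains its maximum on $\{\nu\in\mathcal M:h(\nu)\ge\eta\}$, and the set of maximizers is finite. If $b=0$, the maximizer is unique. If $b>0$, each maximizer is Bernoulli and has exponential decay of correlations for Hölder observables.*

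**Corollary B.**

1. *The map $g$ has a measure of maximal dimension if and only if there are $\nu_k\in\mathcal M$ with $\dim\nu_k\to D(g)$ and $\inf_k h(\nu_k)>0$. If $b=0$, it has at most one.*
2. *The set of measures of maximal dimension is nonempty and finite if $\inf_{\mathcal M}\Lambda>0$. The same holds if $b>0$ and $D(g)>\delta$, and in particular if $b>0$ and $D(g)>2$.*
3. *Give the space of dissipative polynomial automorphisms of positive entropy, of all degrees, the topology of locally uniform convergence. On an open dense subset, the set of measures of maximal dimension is nonempty and finite.*

Hyperbolic maps have $\inf\Lambda>0$, so part 2 contains Wolf's theorem. Hyperbolicity is not dense in the space of part 3, because of Buzzard's persistent tangencies [Bd].

Theorem A rests on the following result. It is a two-dimensional counterpart of work of Przytycki and Rivera-Letelier on rational maps [PR].

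**Theorem C.** *For every $g$ as in Theorem A, the function $P$ is real analytic on a neighbourhood of $[0,\delta)$. For each $t\in[0,\delta)$ there is a unique $\nu_t\in\mathcal E$ with $h(\nu_t)-t\Lambda(\nu_t)=P(t)$. It is Bernoulli and has exponential decay of correlations for Hölder observables.*

Finally, "finite" cannot be replaced by any universal bound, even in Wolf's setting.

**Theorem D.** *For every $N\ge1$ there is a hyperbolic Hénon map $(x,y)\mapsto(p(x)-ay,x)$ with exactly $N$ measures of maximal dimension.*

I do not decide whether the condition in Corollary B(1) holds for every $g$. For dissipative $g$ it can fail only if $D(g)=\delta\le2$.

The main step is Theorem 4.1, a holomorphic version of the theorem of [BCS2]. Splitting orbits into expanding and neutral parts is an idea from [BCS2] and [Bu], and the covering argument follows Yomdin's method [Y]. In our setting an elementary lemma on bounded holomorphic functions replaces the semialgebraic geometry.

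## 2. Background

By [FM] we may assume that $g$ is a composition of Hénon maps $(x,y)\mapsto(p_i(x)-a_iy,x)$. For large $R_0$, the sets
$$V=\{|x|,|y|\le R_0\},\qquad V^+=\{|x|>R_0,\ |x|\ge|y|\}$$
satisfy $g(V)\subset V\cup V^+$, $g(V^+)\subset V^+$ and $K\subset\operatorname{int}V$.

**Passing to a closed manifold.** Let $\psi$ be a radial diffeomorphism of $\mathbb C^2$ onto a bounded ball, equal to the identity on an open ball containing $V$. Then $\psi(V^+)\subset V^+$. For a large closed ball $W$, the map $\psi\circ g$ is an orientation-preserving embedding of $W$ in its interior. By the disc theorem it extends to a $C^\infty$ diffeomorphism $f$ of $S^4$. We use a metric that is Euclidean on $W$. Then $f=g$ near $K$, and an $f$-orbit that leaves $V$ never returns.

We apply the following results to $f$.

**(F1) Dimension.** Ruelle's inequality gives $h\le2\max(\Lambda,0)$. By [LY] and [BPS], every $\nu\in\mathcal E$ satisfies
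$$\dim\nu=\frac{h(\nu)}{\Lambda(\nu)}+\frac{h(\nu)}{\Lambda(\nu)+b}.\tag{1}$$
Its Pesin unstable manifolds are holomorphic curves [BLS].

**(F2) Entropy on unstable manifolds** [LY, §7]. Let $\nu\in\mathcal E$. Let $\nu_z$ be its conditional measures for a measurable partition subordinate to unstable manifolds. Let $B^u_n(z,r)$ be the Bowen ball of length $n$ in $W^u(z)$, for the leafwise distance. Then for almost every $z$,
$$\lim_{r\to0}\liminf_{n\to\infty}-\tfrac1n\log\nu_z(B_n^u(z,r))=h(\nu).$$

**Homoclinic classes** [BCS1, BCS3]. The Borel homoclinic class of a hyperbolic periodic orbit $O$ consists of the recurrent Pesin points homoclinically related to $O$. It lies in the closure of the transverse homoclinic points of $O$. The ergodic measures it carries are exactly the hyperbolic ones homoclinically related to $O$.

A *$(\chi,\varepsilon)$-Pesin block with constant $C$* is a set of points $z$ with splittings $E^s\oplus E^u$ along their orbits such that, for all $n\in\mathbb Z$ and $k\ge0$,
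$$\max\big(\|Df^k|_{E^s(f^nz)}\|,\ \|Df^{-k}|_{E^u(f^nz)}\|\big)\le Ce^{-\chi k+\varepsilon|n|}.\tag{2}$$
Let $X$ be a Borel homoclinic class and $J^u=-\log|\det Df|_{E^u}|$. Let $P_X(s)$ be the supremum of $h(\nu)+s\int J^u\,d\nu$ over ergodic measures on $X$.

**(F3) Strong positive recurrence** [BCS3, Theorem G, for multiples of $J^u$]. Fix $s$. Suppose there is $\chi>0$ such that for every $\varepsilon>0$ there are a Borel $(\chi,\varepsilon)$-Pesin block $\mathcal B$ and $\kappa>0$ with
$$h(\nu)+s\!\int\! J^u\,d\nu>P_X(s)-\kappa\ \Longrightarrow\ \nu(\mathcal B)>\kappa$$
for all ergodic $\nu$ on $X$. Then $P_X$ is real analytic near $s$, and exactly one measure on $X$ attains $P_X(s)$. This measure is isomorphic to a Bernoulli scheme times a cyclic permutation. If the permutation is trivial, it has exponential decay of correlations for Hölder observables.

**(F4) Uniqueness.** For any $s$, at most one ergodic measure on $X$ attains $P_X(s)$. This is [BCS1, Corollary 3.3] for surfaces, and the same argument applies in any dimension. Two such measures lift to equilibrium states on one irreducible Markov shift, on which $J^u$ is bounded and Hölder ([BO], [BCS3]). There uniqueness holds by [BS].

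**Lemma 2.1.** *There is a Borel homoclinic class $X$ of $f$ whose ergodic measures are exactly those in $\mathcal E$. In particular $P(t)=P_X(t/2)$.*

*Proof.* Any two saddle orbits of $g$ have transverse heteroclinic intersections [BLS, §9]. These intersections lie in $K$, so all saddles of $g$ belong to one class $X$ of $f$. An $f$-orbit homoclinic to such a saddle cannot leave $V$. Hence $X\subset K$, and the ergodic measures on $X$ belong to $\mathcal E$.

Conversely, by Katok's shadowing theorem [K], each $\nu\in\mathcal E$ is homoclinically related to a saddle orbit in an arbitrarily small neighbourhood of its support. That orbit is a saddle of $g$. Finally, $J^u=-2\log\|Dg|_{E^u}\|$. ∎

## 3. Entropy is determined at record times

Write $\mathbb D(z,r)$ for an open disc, $\mathbb D_r=\mathbb D(0,r)$, and $\overline{\mathbb D}$ for the closed unit disc.

**Lemma 3.1.** *Let $u_1,\dots,u_q$ be holomorphic on $\mathbb D_2$ and bounded by $B\ge3$. Then $\overline{\mathbb D}$ is covered by $O(q\log^4B)$ discs $\mathbb D(z,r)$, with $z\in\overline{\mathbb D}$ and $r\le1/100$, such that for every $i$,*
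$$\sup_{\mathbb D(z,4r)}|u_i|\le2\inf_{\mathbb D(z,4r)}|u_i|+3.\tag{3}$$
*The implied constant is absolute.*

*Proof.* Choose $1\le n=O(\log B)$ so that the Taylor polynomial $T_i$ of order $n$ satisfies $|u_i-T_i|\le1$ on $\mathbb D_{3/2}$. Let $Z$ be the set of all zeros of the nonzero $T_i$, so that $\#Z\le qn$. For $z\in\overline{\mathbb D}$ put
$$s(z)=\max\{1/B,\ \min(1,\operatorname{dist}(z,Z))\},\qquad r=\frac{s(z)}{100n}.$$

If $\operatorname{dist}(z,Z)\ge1/B$, factor $T_i$ into linear terms. On $\mathbb D(z,4r)$ its modulus varies by a factor at most $\big(\frac{25n+1}{25n-1}\big)^n\le2$, which gives (3). Otherwise $r\le1/(100B)$. Since $|u_i'|\le2B$ on $\mathbb D_{3/2}$, the function $u_i$ oscillates by at most $1$ on $\mathbb D(z,4r)$, and (3) holds again.

For $0\le j\le\log_2B$, the set $\{2^{-j-1}<s\le2^{-j}\}$ lies in at most $qn$ closed discs of radius $2^{-j}$. A maximal $2^{-j-1}/(100n)$-separated subset of it has $O(qn^3)$ points, and the associated discs cover it. Summing over $j$ gives the bound. ∎

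Let $\hat K=K\times\mathbb P^1$, with projection $\pi$ to $K$, and let $G(z,\ell)=(gz,Dg(\ell))$. For $\xi=(z,\ell)$ and $n\in\mathbb Z$, put
$$S_n(\xi)=\log\|Dg^n(z)|_\ell\|,\qquad\varphi=S_1 .$$
Fix $A\ge1$ such that $\|Dg^{\pm1}\|\le e^A$ on the $1$-neighbourhood of $K$. Then $|\varphi|\le A$. Define the closed set
$$R=\{\xi:\ S_n(\xi)\le0\text{ for all }n<0\}.$$
We call $n$ a *record time* of $\xi$ if $G^n\xi\in R$, that is, if $S_j(\xi)\le S_n(\xi)$ for all $j<n$. If $j$ is not a record time and $i$ is the last record time before it, then $S_j\le S_i$.

For $\nu\in\mathcal E$, let $\hat\nu$ be its lift to the unstable direction. This measure is ergodic. Almost surely $S_n\to-\infty$ as $n\to-\infty$, so record times exist and $\hat\nu(R)>0$.

Given a finite Borel partition $\mathcal Q$ of $K$ and a Borel set $E\supset R$, let $\mathcal Q_E$ be the partition of $\hat K$ into $\hat K\setminus E$ and the sets $E\cap\pi^{-1}Q$, $Q\in\mathcal Q$.

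**Proposition 3.2.** *For every $\varepsilon>0$ there is $\rho>0$ such that*
$$h(\nu)\le h_{\hat\nu}(G,\mathcal Q_E)+\varepsilon$$
*for all $\nu\in\mathcal E$, all Borel $E\supset R$, and all $\mathcal Q$ of diameter less than $\rho$.*

*Proof.* Fix a large integer $N$ and set $\rho=e^{-AN}/4$. Write $h'=h_{\hat\nu}(G,\mathcal Q_E)$.

*Step 1: setup.* By (F2) and the Shannon–McMillan–Breiman theorem, there are $r_0>0$ and a set $Y$ of positive $\nu$-measure with the following properties, uniformly for large $n$:

- the unstable lifts of the points of $Y$ lie in $R$;
- these lifts have at most $e^{n(h'+\varepsilon/3)}$ different $\mathcal Q_E$-itineraries at times $1,\dots,n$;
- $\nu_z(B^u_n(z,r_0))\le e^{-n(h(\nu)-\varepsilon/3)}$ for all $z\in Y$.

Choose a conditional measure $\nu_*$ with $\nu_*(Y)>0$. Choose a holomorphic embedding $\gamma$ of $\mathbb D_2$ in the corresponding unstable manifold, with $|\gamma'|\le\rho$, such that
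$$Y'=\{z\in Y\cap\gamma(\overline{\mathbb D}):\nu_z=\nu_*\}$$
has positive $\nu_*$-measure.

Fix a large multiple $n$ of $N$ and one itinerary occurring in $Y'$. Let $\Sigma\subset\overline{\mathbb D}$ parametrize the points of $Y'$ with this itinerary. Call a time *observed* if the itinerary is in $E$ at that time. Call a complex affine map $\theta:\mathbb D_2\to\mathbb D_2$ *$m$-tame* if $\theta(\overline{\mathbb D})$ meets $\Sigma$ and
$$|(g^j\gamma\theta)'|\le\rho\quad\text{on }\mathbb D_2\text{ for }0\le j\le m.$$
The identity is $0$-tame.

*Step 2: if $\theta$ is $m$-tame and $m+N\le n$, then $\Sigma\cap\theta(\overline{\mathbb D})$ is covered by the images of $\overline{\mathbb D}$ under at most $CN^5$ maps that are $(m+N)$-tame. Here $C$ depends only on $A$.*

Put $F_j=\rho^{-1}g^j\gamma\theta$ and $\Sigma'=\overline{\mathbb D}\cap\theta^{-1}\Sigma$, and fix $\zeta_0\in\Sigma'$. By induction on $j\in[m,m+N]$, we have $|F_j'|\le e^{A(j-m)}$, and $g^j\gamma\theta(\mathbb D_2)$ stays within $3\rho e^{AN}<1$ of $K$.

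Apply Lemma 3.1, with $B=3e^{AN}$, to the $4N$ coordinates of the maps $F_j-F_j(\zeta_0)$ and $F_j'$, for $m<j\le m+N$. This gives $O(N^5)$ discs. Consider one of them, $\mathbb D(z,r)$, that contains a point $\zeta\in\Sigma'$. We bound $r|F_j'|$ on $\mathbb D(z,2r)$ in three cases.

- If $j\le m$, then $r|F_j'|\le1$.
- If $j>m$ is observed, then $|F_j(\zeta)-F_j(\zeta_0)|\le1$. By (3), $|F_j-F_j(\zeta_0)|\le8$ on $\mathbb D(z,4r)$. Cauchy's estimate gives $r|F_j'|\le4$.
- If $j>m$ is not observed, then it is not a record time for the unstable lift of $\gamma\theta(\zeta)$. Let $i$ be the last record time before $j$. Then $i\ge0$, and $i$ falls under one of the first two cases. The curve is tangent to $E^u$ at this point, so $r|F_j'(\zeta)|\le r|F_i'(\zeta)|\le4$. Applying (3) to the coordinates of $F_j'$ gives $r|F_j'|\le16$.

Cover $\mathbb D(z,r)$ by a bounded number of discs $\mathbb D(z',r/16)$ with $z'\in\mathbb D(z,r)$. Keep those that meet $\Sigma'$. The maps $w\mapsto\theta(z'+rw/16)$ are then $(m+N)$-tame, which proves Step 2.

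*Step 3: counting.* By Step 2, $\Sigma$ is covered using at most $(CN^5)^{n/N}$ maps that are $n$-tame. Each resulting disc splits into at most $C'=C'(\rho/r_0)$ sets whose first $n$ iterates have leafwise diameter less than $r_0$. Summing over itineraries,
$$0<\nu_*(Y')\le C'\,(CN^5)^{n/N}\,e^{n(h'+\varepsilon/3)}\,e^{-n(h(\nu)-\varepsilon/3)}.$$
Letting $n\to\infty$ gives $h(\nu)\le h'+2\varepsilon/3+N^{-1}\log(CN^5)$. It suffices to take $N$ large in terms of $\varepsilon$ and $A$. ∎

## 4. A compactness theorem

**Theorem 4.1.** *Let $\nu_k\in\mathcal E$ satisfy $h(\nu_k)\to h_\infty$, $\Lambda(\nu_k)\to\Lambda_\infty$ and $\hat\nu_k\to\hat\mu$. Then there is a measure $\tau$ on $\mathcal E$, of mass at most $1$, such that*
$$\int\Lambda\,d\tau=\Lambda_\infty,\qquad\int h\,d\tau\ge h_\infty .$$
*If $\tau$ has mass $1$, then it is the ergodic decomposition of $\mu=\pi_*\hat\mu$, and the Birkhoff average of $\varphi$ equals the top Lyapunov exponent $\hat\mu$-almost everywhere.*

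*Proof.* For $L\ge2$, consider the closed set
$$E_L=R\ \cup\bigcup_{i,j\ge1,\ i+j\le L}(G^iR\cap G^{-j}R).$$
A typical orbit of $\hat\nu_k$ is outside $E_L$ exactly during the gaps $i<j<i'$ between consecutive record times with $i'-i>L$. Such gaps occur with frequency at most $1/L$.

For such a gap, $S_i\le S_{i'}\le S_{i'-1}+A\le S_i+A$. The sum of $\varphi$ over the gap is $S_{i'}-S_{i+1}$, so it has modulus at most $2A$. The ergodic theorem gives
$$\hat\nu_k(E_L\,\triangle\,G^{-1}E_L)\le\frac2L,\qquad\Big|\int_{E_L}\varphi\,d\hat\nu_k-\Lambda(\nu_k)\Big|\le\frac{2A}L.\tag{4}$$

Pass to a subsequence along which $\hat\nu_k|_{E_L}\to m_L$ for every $L$. The measures $m_L$ increase to a measure $m\le\hat\mu$, of some mass $\beta\le1$. By (4), $m$ is invariant and $\int\varphi\,dm=\Lambda_\infty$.

*Exponents.* The measure $m_L$ is supported on $E_L$, so $m$-almost every orbit meets $R$. Its backward Birkhoff average of $\varphi$ is therefore nonnegative. Almost everywhere this equals the forward average, which is one of the two Lyapunov exponents. These exponents have sum $-b\le0$, so a nonnegative one is the top exponent.

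Let $\mu_1=\pi_*m$. Let $\tau$ be its ergodic decomposition with the components having $\Lambda=0$ discarded. Then $\int\Lambda\,d\tau=\Lambda_\infty$. The discarded components have zero entropy by (F1).

*Entropy.* Fix $\varepsilon>0$. Choose $\mathcal Q$ as in Proposition 3.2, with $\mu$-null boundaries. Fix $n$ and put $\mathcal Q^n=\bigvee_{j=0}^{n-1}g^{-j}\mathcal Q$. Label the atoms of $\bigvee_{j=0}^{n-1}G^{-j}\mathcal Q_{E_L}$ by words in the alphabet $\mathcal Q\cup\{*\}$, where $*$ stands for $\hat K\setminus E_L$.

Let $k\to\infty$ and then $L\to\infty$. By (4), the words containing both $*$ and another letter have total mass at most $2n/L$. Consequently the mass of a word without $*$ tends to the $\mu_1$-measure of the corresponding atom of $\mathcal Q^n$. The word $*\cdots*$ contributes at most $1$ to the entropy of the partition. Proposition 3.2 therefore gives
$$h_\infty\le\varepsilon+\frac1n\Big(1-\sum_{Q\in\mathcal Q^n}\mu_1(Q)\log\mu_1(Q)\Big).$$
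As $n\to\infty$, the last term tends to $\beta\,h_{\mu_1/\beta}(g,\mathcal Q)$, read as $0$ if $\beta=0$. This limit is at most $\int h\,d\tau$. Now let $\varepsilon\to0$.

If $\tau$ has mass $1$, then $m=\hat\mu$, and the last assertion follows. ∎

## 5. Proof of Theorem C

Fix $t\in[0,\delta)$ and put $\chi=P(t)/8>0$. We verify the hypothesis of (F3) for the class of Lemma 2.1 and $s=t/2$. The passage from convergence of exponents to Pesin blocks follows [BCS3].

Fix $\varepsilon>0$. Let $\mathcal B_C$ be the Borel set of Oseledets regular points of $K$ of saddle type that satisfy (2) with constant $C$. If the hypothesis fails for this $\varepsilon$, there are $\nu_l\in\mathcal E$ with
$$h(\nu_l)-t\Lambda(\nu_l)\to P(t),\qquad\nu_l(\mathcal B_l)<1/2.\tag{5}$$
Pass to a subsequence along which the entropies and exponents converge, the unstable lifts converge to $\hat\mu^u$, and the stable lifts converge to $\hat\mu^s$. Both limits project to the same measure $\mu$. Theorem 4.1 gives
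$$P(t)\le\int(h-t\Lambda)\,d\tau\le\tau(\mathcal E)\,P(t).$$
Since $P(t)>0$, the measure $\tau$ has mass $1$, and almost every component of $\mu$ attains $P(t)$. Such a component has $\Lambda\ge h/2\ge4\chi$. Thus the Birkhoff average of $\varphi$ is at least $4\chi$, $\hat\mu^u$-almost everywhere.

Next, $\int\varphi\,d\hat\mu^s=-\Lambda_\infty-b$, which is the $\mu$-integral of the bottom exponent. The Birkhoff average of $\varphi$ is never less than the bottom exponent. So the two agree $\hat\mu^s$-almost everywhere, and they are at most $-4\chi$.

Choose $\alpha\in(0,1/4)$ with $2\alpha(A+2\chi)\le\min(\chi,\varepsilon)$. Choose $N$ so that the open sets $U^u=\{S_N>2\chi N\}$ and $U^s=\{S_N<-2\chi N\}$ satisfy
$$\hat\mu^u(U^u)>1-\alpha^2/2,\qquad\hat\mu^s(U^s)>1-\alpha^2/2 .$$
Call $z$ *bad* if $(z,E^u)\notin U^u$ or $(z,E^s)\notin U^s$. For large $l$, the bad set has $\nu_l$-measure less than $\alpha^2$. Apply the maximal ergodic inequality to $g$ and to $g^{-1}$. It gives a set of points $z$, of $\nu_l$-measure at least $1-2\alpha>1/2$, such that for every $q\ge0$ at most $2\alpha(q+1)$ of the points $g^jz$, $|j|\le q$, are bad.

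Take such a point $z$, and let $\xi=(z,E^u)$. Let $I$ be $[n-k,n)$ or $[n,n+k)$. Then
$$\begin{aligned}\sum_{j\in I}\varphi(G^j\xi)&\ge\frac1N\sum_{j\in I}S_N(G^j\xi)-2AN\\&\ge2\chi k-2\alpha(A+2\chi)(|n|+k+1)-2AN\\&\ge\chi k-\varepsilon|n|-\varepsilon-2AN.\end{aligned}$$
The same bound holds for $-\varphi$ along $E^s$. Hence $z\in\mathcal B_C$ with $C=e^{\varepsilon+2AN}$. This contradicts (5) for large $l$.

Now (F3) gives analyticity of $P$ near $t$, and existence and uniqueness of $\nu_t$. The same conclusions hold for each iterate $g^q$, whose pressure function is $qP$. Every $g^q$-ergodic component of $\nu_t$ attains $qP(t)$, so there is only one component. Thus $\nu_t$ is totally ergodic, and the cyclic permutation in (F3) is trivial. ∎

## 6. Proof of Theorem A

Write $\Lambda(t)$, $h(t)$ and $\Delta(t)$ for the exponent, entropy and dimension of $\nu_t$. The line $s\mapsto h(t)-s\Lambda(t)$ supports $P$ at $t$. Therefore
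$$\Lambda=-P',\qquad h=P+t\Lambda,\qquad h'=t\Lambda'\le0,\qquad h(0)=\log d .$$
Let $\Lambda_*$ and $h_*=\delta\Lambda_*$ be the limits of $\Lambda(t)$ and $h(t)$ as $t\uparrow\delta$.

**The endpoint.** Suppose $h_*>0$. Apply Theorem 4.1 to $\nu_t$ along a suitable sequence $t\uparrow\delta$. We obtain $\tau\ne0$ with $\int(h-\delta\Lambda)\,d\tau\ge0$. The integrand is nonpositive, so $\tau$ is carried by measures attaining $P(\delta)=0$. By (F4) there is exactly one such measure, which we call $\nu_\delta$.

Since $\tau$ has mass at most $1$, we have $\Lambda(\nu_\delta)\ge\Lambda_*$. The inequality $P(t)\ge(\delta-t)\Lambda(\nu_\delta)$ gives the reverse bound as $t\uparrow\delta$. So $\nu_\delta$ has exponent $\Lambda_*$ and entropy $h_*$.

Let $I=[0,\delta]$ if $h_*>0$, and $I=[0,\delta)$ otherwise. In both cases $\Lambda$, $h$ and $\Delta$ are continuous on $I$.

**Reduction to the family $\nu_t$.** Let $\nu\in\mathcal M$ be different from every $\nu_t$, $t\in I$. We claim that some $t\in I$ has $h(t)\ge h(\nu)$ and $\Delta(t)>\dim\nu$.

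Suppose first that $h(\nu)=h(t)$ for some $t\in I$. Uniqueness of $\nu_t$ gives $t\Lambda(\nu)>t\Lambda(t)$, and the claim follows from (1).

Otherwise $0<h(\nu)<h_*$. Then $\delta\in I$ and $h(\nu)/\Lambda(\nu)<\delta$. With $r=h/\Lambda$, formula (1) reads $\dim=r+(1/r+b/h)^{-1}$. This is strictly increasing in $r$ and nondecreasing in $h$, so $t=\delta$ works.

The set $I_\eta=\{t\in I:h(t)\ge\eta\}$ is a compact interval containing $0$. By the claim, the maximizers in Theorem A are exactly the measures $\nu_t$ for which $t$ maximizes $\Delta$ on $I_\eta$. In particular, maximizers exist.

**Finiteness.** If $\Lambda$ is constant, then $h\equiv\log d$ and every $\nu_t$ equals $\nu_0$, so we are done. Otherwise $\Lambda'\le0$ has isolated zeros in $[0,\delta)$. Differentiating (1), as in [W], gives
$$\Delta'=-\Lambda'\left[\frac{P}{\Lambda^2}+\frac{P-tb}{(\Lambda+b)^2}\right].$$

If $b=0$, the bracket is positive on $[0,\delta)$. Then $\Delta$ is strictly increasing, and the maximizer is unique.

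Let $b>0$. The bracket is positive at $0$, so the analytic function $\Delta$ is not constant. If $\delta\in I$, the bracket tends to $-\delta b/(\Lambda_*+b)^2<0$ as $t\uparrow\delta$, so $\Delta$ is strictly decreasing near $\delta$. Hence in all cases the maximizing parameters lie in a compact subset of $[0,\delta)$. By analyticity there are finitely many. Theorem C gives the mixing properties. ∎

## 7. Proof of Corollary B

Part 1 follows directly from Theorem A.

For part 2, formula (1) gives $\dim\le2h/\Lambda$, and also $\dim\le\delta+h/b$ when $b>0$. Under either hypothesis there is therefore $\eta>0$ such that every measure of dimension close to $D(g)$ has entropy at least $\eta$. Apply Theorem A with this $\eta$.

For part 3 and for Theorem D we use a standard horseshoe construction. Orbits of a composition of $m$ Hénon maps correspond to sequences satisfying $x_{k+1}+a_kx_{k-1}=p_k(x_k)$, where $a_k$ and $p_k$ have period $m$ in $k$.

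**Lemma 7.1.** *Let $c\in\mathbb C$ and $M>2+2\max|a_k|$. Suppose each $p_k-(1+a_k)c$ has $n$ inverse branches $f_{k,j}:\mathbb D_M\to\mathbb D(c,2)$ with disjoint images and $|f_{k,j}'|\le1/(4+4|a_k|)$. Then for each $\omega\in\{1,\dots,n\}^{\mathbb Z}$ there is a unique sequence in $\overline{\mathbb D}(c,2)$ with*
$$x_k=f_{k,\omega_k}\big(x_{k+1}-c+a_k(x_{k-1}-c)\big).$$
*These orbits form a hyperbolic set, on which $g$ is conjugate to the $m$-th power of the shift. The unstable direction at $(x_k,x_{k-1})$ is spanned by $(1,s_k)$, where*
$$|s_k|\le1,\qquad s_{k+1}=\frac1{p_k'(x_k)-a_ks_k}.$$

*Proof.* The right-hand side of the equation is a $\frac14$-contraction in the supremum norm. This gives a continuous coding, which is injective because the images of the branches are disjoint.

The derivative of the $k$-th map sends $(1,s)$ to $(p_k'-a_ks,1)$, and $|p_k'|\ge4+4|a_k|$ along these orbits. So the cone $|v_2|\le|v_1|$ is strictly invariant and expanded. The inverse derivative sends $(s,1)$ to $(1,(p_k'-s)/a_k)$, and does the same for the cone $|v_1|\le|v_2|$. ∎

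*Proof of part 3.* Conjugation is a homeomorphism of the space, so it suffices to approximate a dissipative composition $g$ of $m$ Hénon maps. Fix a large disc $\overline{\mathbb D}_{R_1}$, a point $c$ with $|c|>R_1+3$, and $M=3+2\max|a_k|$. For small $r$, choose $n\ge r^{-2}/100$ disjoint discs $\overline{\mathbb D}(c_j,3r)\subset\mathbb D(c,2)$.

By Runge's theorem there are polynomials $\tilde p_k$ arbitrarily close to $p_k$ on $\overline{\mathbb D}_{R_1}$, and to $(1+a_k)c+M(x-c_j)/r$ on each $\overline{\mathbb D}(c_j,3r)$. The resulting map $\tilde g$ approximates $g$ and has the same Jacobian.

Lemma 7.1 gives a horseshoe for $\tilde g$. Its entropy is at least $2m\log(1/r)-O(1)$, and its unstable exponents are at most $m\log(1/r)+O(1)$. The horseshoe and both bounds persist in a neighbourhood of $\tilde g$. For small $r$, formula (1) gives $D>2$ throughout this neighbourhood, and part 2 applies. ∎

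## 8. Proof of Theorem D

For $N=1$, take a volume-preserving horseshoe and use Corollary B. Assume $N\ge2$.

We take $a=e^{-T}$ with $T$ large. Formula (1) becomes
$$\dim=\frac{h}{T\,H(\Lambda/T)},\qquad H(\lambda)=\frac{\lambda(\lambda+1)}{2\lambda+1}.\tag{6}$$
On $(0,\infty)$, the function $H$ is strictly concave and $\frac12<H'<1$. We build a horseshoe with $N$ families of branches, whose pairs $(\Lambda/T,h/T)$ are close to $N$ points on the graph of $H$.

Put $\eta_i=H(i)$ and $t_i=H'(i)$ for $1\le i\le N$. By strict concavity we can fix $\kappa>0$ so that the discs $|t-t_i|\le2\kappa$ are disjoint and
$$\eta_j-(j+u_j)\operatorname{Re}t\le\eta_i-(i+u_i)\operatorname{Re}t-\kappa\tag{7}$$
whenever $j\ne i$, $|t-t_i|\le2\kappa$ and $u\in[-\kappa,\kappa]^N$. Let $I_i=[t_i-\kappa,t_i+\kappa]$.

The parameter $u$ ranges over $[-\sigma,\sigma]^N$, where the small number $\sigma<\kappa$ is fixed in Step 3. For small $\sigma$, the numbers $i+u_i-\eta_i$ are positive and strictly increasing in $i$. All terms $o(1)$ refer to $T\to\infty$ and are uniform in $u$.

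### Step 1: the map

Define
$$n_i=\lfloor e^{T\eta_i}\rfloor,\quad L_i=T(i+u_i),\quad M_0=\frac{e^{L_1}}{n_1},\quad M_i=\frac{e^{L_{i+1}}/n_{i+1}}{e^{L_i}/n_i}\ \ (1\le i<N),\quad M_N=e^T.$$
Each $\log M_i$ lies between two positive multiples of $T$. Let
$$p(x)=M_0\prod_{i=1}^N(M_ix^{n_i}-1),\qquad g(x,y)=(p(x)-ay,x).$$

A root $\xi$ of $p$ has *type* $i$ if $M_i\xi^{n_i}=1$. For such a root, put $x=\xi e^{w/n_i}$ with $|w|\le1$. The factors of $p$ behave as follows.

- The $i$-th factor equals $e^w-1$.
- For $j<i$, we have $Tn_j/n_i\to0$. So the $j$-th factor is $M_j(1+o(1))$ times a constant of modulus one.
- For $j>i$, we have $|M_jx^{n_j}|\le M_j(e/M_i)^{n_j/n_i}\to0$. So the $j$-th factor is $-1+o(1)$.

Thus
$$p(\xi e^{w/n_i})=c_\xi(e^w-1)(1+o(1)),\qquad|c_\xi|=e^{L_i}/n_i\to\infty .$$
In particular all roots are simple. Inverting near $w=0$ gives an inverse branch $f_\xi$ of $p$ on $\mathbb D_5$, with $f_\xi(0)=\xi$ and
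$$|f_\xi|=1+o(1),\qquad|f_\xi'|=e^{-L_i}(1+o(1)),\qquad f_\xi''/f_\xi'=o(1).\tag{8}$$
These $\deg p$ branches have disjoint images, which exhaust $p^{-1}(\mathbb D_5)$.

For $|x|\ge2$ we have $|p(x)|\ge3|x|$. Hence every bounded solution of $x_{k+1}+ax_{k-1}=p(x_k)$ satisfies $\sup|x_k|\le2$. Lemma 7.1, with $c=0$, therefore describes all of $K$. So $g$ is hyperbolic, and $g|_K$ is conjugate to the full shift on the roots of $p$.

By the classical theory [PP], the measures $\nu_t$ are defined for all real $t$, and $\Lambda,h,\Delta$ are analytic on $\mathbb R$.

### Step 2: the pressure near $t_i$

The exponent of a measure is the integral of
$$\log|p'(x_0)-as_0|=L_{\operatorname{type}(\omega_0)}+e(\omega),$$
where $\|e\|_\infty=o(1)$ by (8). We show that $e$ is also small in a Hölder norm.

If $\omega$ and $\omega'$ agree for $|k|\le n$, the contraction in Lemma 7.1 gives $|x_k-x_k'|\le4^{|k|-n}$. Put $q_k=1/p'(x_k)=f'_{\omega_k}(x_{k+1}+ax_{k-1})$. By (8), $\log q_k$ changes by $O(4^{|k|-n})$ for $|k|\le n$. The recursion $s_{k+1}=q_k/(1-aq_ks_k)$ has Lipschitz constants $o(1)$ in both $s_k$ and $\log q_k$. Hence $|e(\omega)-e(\omega')|=O(4^{-n})$. Taking the geometric mean with the uniform bound gives $|e(\omega)-e(\omega')|\le o(1)\,2^{-n}$.

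By Sinai's lemma [PP, Proposition 1.2], $e$ is cohomologous to a function $e^+$ of the future coordinates. Its norm is $o(1)$ in the space of functions whose $n$-th variation is $O(2^{-n/2})$. The constants in that lemma do not depend on the alphabet.

On this space, for complex $t$ with $|t-t_i|\le2\kappa$, consider the operators
$$\mathcal L_tv(\omega)=\frac1{n_i}\sum_\xi\exp\big(t(L_i-L_{\operatorname{type}\xi}-e^+(\xi\omega))\big)v(\xi\omega),\qquad\mathcal Av(\omega)=\frac1{n_i}\sum_{\operatorname{type}\xi=i}v(\xi\omega).$$
By (7), the types $j\ne i$ contribute norm $O(e^{-\kappa T})$. So $\|\mathcal L_t-\mathcal A\|=o(1)$.

The powers $\mathcal A^n$ converge to a rank-one projection at rate $O(2^{-n/2})$, uniformly in the alphabet. Therefore $\mathcal L_t$ has a simple leading eigenvalue $1+o(1)$, holomorphic in $t$. For real $t$, its logarithm is $P(t)-\log n_i+tL_i$. Cauchy's estimates now give, uniformly on $I_i$,
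$$\Lambda=L_i+o(1),\quad\Lambda'=o(1),\quad h=\log n_i+o(1),\quad\Delta=\frac{H(i)}{H(i+u_i)}+o(1).\tag{9}$$

### Step 3: locating the maxima

By Section 6, a measure of maximal dimension is some $\nu_t$, and this $t$ maximizes $\Delta$ on $\mathbb R$. From (6) and $h'=t\Lambda'$,
$$\Delta'=\Lambda'\,\frac{t-\Delta\,H'(\Lambda/T)}{T\,H(\Lambda/T)}.\tag{10}$$
By (9), $\Lambda$ is not constant, so $\Lambda'\le0$ has isolated zeros. If the numerator in (10) were nonzero at a maximum, $\Delta$ would be strictly monotone nearby. Thus a maximizing $t$ satisfies
$$t=\Delta(t)\,H'(\Lambda(t)/T).\tag{11}$$

Let $w_j$ be the $\nu_t$-probability that $\omega_0$ has type $j$. Then $h(t)\le\sum w_j\log n_j+\log N$ and $\Lambda(t)=\sum w_jL_j+o(1)$. By maximality and (9),
$$1-O(\sigma)-o(1)\le\Delta(t)\le\frac{\sum_jw_jH(j)}{H(\sum_jw_j\,j)}+O(\sigma)+o(1).$$
The quotient is continuous on the probability simplex. By strict concavity it is at most $1$, with equality only at the vertices.

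So, for $\sigma$ small and then $T$ large, $(\Lambda(t)/T,\Delta(t))$ is as close as we wish to $(i,1)$ for some $i$. By (11), $t$ is then close to $t_i$. Fix $\sigma$ so that every maximizing $t$ lies in $\bigcup_iI_i$ for all large $T$.

By (9) and (10), the right-hand side of (11) has derivative $o(1)$ on $I_i$. Hence each $I_i$ contains at most one maximizing parameter.

### Step 4: equalizing the maxima

Fix $T$ large, and put $D_i(u)=\max_{I_i}\Delta$. The integers $n_i$ do not depend on $u$, and the potential on the shift depends continuously on $u$ in the supremum norm. Hence $P$ is continuous in $(u,t)$, and by convexity so is $P'$. Thus each $D_i$ is continuous.

By (9), $D_i(u)>1$ on the face $u_i=-\sigma$, and $D_i(u)<1$ on the face $u_i=\sigma$. The Poincaré–Miranda theorem gives $u$ with
$$D_1(u)=\dots=D_N(u)=1 .$$
For this $u$, Step 3 shows that $D(g)=1$, that each $I_i$ contains exactly one maximizing parameter, and that there are no others. The $N$ corresponding measures are distinct, because their exponents are $L_i+o(1)$. So $g$ has exactly $N$ measures of maximal dimension. ∎
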